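# Universal Bounds on the Effective Electronic Temperature in Disordered Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract:**

An electric field $F$ can heat hopping charge carriers above the lattice temperature $T$, as a Seebeck measurement on a doped polymer recently showed. The universality of this effect has so far been inferred from simulations and averaged rate equations. Here we prove it for the unaveraged three-dimensional hopping network. For dilute carriers on randomly placed sites with localization length $\alpha$, the bulk effective temperature obeys the exact relation $k_BT_{eff}=eF\alpha/4\chi$, where $\chi$ is a mean direction cosine of the hops. Hence $k_BT_{eff}\ge eF\alpha/4$ for every density of states and site concentration, and this constant is optimal. At finite filling, a Fermi edge cannot be colder than $eF\alpha/8k_B$. For densely packed sites we further prove that the distribution is close to thermal, at a temperature between $\max(T,\,eF\alpha/2k_B)$ and $T+0.6\,eF\alpha/k_B$.

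---

Carriers in a disordered semiconductor gain energy when they tunnel along an electric field. Shklovskii recognized that the resulting energy scale $eF\alpha$ acts like a temperature [1], and simulations [2,3] are commonly summarized by

$$T_{eff}=\left[T^\beta+\left(\gamma\, eF\alpha/k_B\right)^\beta\right]^{1/\beta},\tag{1}$$

with fitted constants $\beta$ and $\gamma$. Kompatscher and Kemerink detected this heating as a thermovoltage in doped P3HT and found $T_{eff}-T\approx140$ K at $5.7\times10^7$ V/m [4]. They concluded that the carriers form a hot thermal distribution, and that this should hold in strongly disordered materials generally. Quantum dot solids have since been studied as well [5]. However, one thermovoltage does not fix the shape of a distribution, and measurements on particular materials cannot establish universality.

The earlier theory that we know of falls into two groups. The first keeps the disorder, but is numerical [2,3] or one-dimensional [6]. It has also raised doubts, concerning host-guest systems [7] and the large scatter of individual site occupancies [8]. The second group averages the disorder at the outset. In this way Nikolaenkov et al. obtained tails with $\gamma=1/2$ at $T=0$ [9]. Nenashev et al., in the work closest to ours, assumed that all sites of equal energy are equally occupied. They derived an integral equation and checked numerically, for selected parameters, that its solution is nearly thermal [10]. That assumption removes the traps and bottlenecks characteristic of hopping.

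Here, we prove field heating without this assumption. The idea is to displace a single site along the field while keeping its total energy fixed. This changes its energy within the density of states (DOS), but changes the hopping rates only through their tunneling factors. The response of the occupancy to those factors can be calculated exactly and is bounded, however disordered the network is. All results are analytical, and the proofs are in the Supporting Information (SI).

We place sites in a cube of side $L$ as a Poisson process of concentration $N$. Their energies $\varepsilon_i$ are drawn independently from an arbitrary normalized DOS $g$. A force $eF>0$ acts along $x$, so the total energies are $\eta_i=\varepsilon_i-eFx_i$. The Miller-Abrahams rate from $i$ to $j$ is

$$W_{ij}=\nu\, e^{-2|\mathbf r_i-\mathbf r_j|/\alpha}\,\varphi(\eta_j-\eta_i),\qquad \varphi(y)=\min\left(1,e^{-y/k_BT}\right).\tag{2}$$

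The space outside the cube serves as the contact. It holds a continuum of states with the same $N$, $g$ and field, kept at a fixed occupancy $c(\varepsilon)>0$ with $\bar c=\int c\,dg<\infty$, for example a lattice-temperature distribution. Sums over $j$ include these states. In each realization, the steady-state occupancies solve

$$\sum_j\left[W_{ji}\,p_j(1-p_i)-W_{ij}\,p_i(1-p_j)\right]=0.\tag{3}$$

This is the site-resolved equation used in simulations [3]. For dilute carriers the factors $1-p$ are dropped, and it is then the exact master equation.

Let $f(\mathbf r,\varepsilon)$ be the disorder-averaged occupancy of a site at $\mathbf r$ with energy $\varepsilon$. We first treat dilute carriers. For any two energies $\varepsilon_1<\varepsilon_2$ we define

$$\frac1{k_BT_{eff}}=\frac{\langle\ln f(\mathbf r,\varepsilon_1)-\ln f(\mathbf r,\varepsilon_2)\rangle}{\varepsilon_2-\varepsilon_1},\tag{4}$$

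where the brackets average over the cube. This is the usual temperature when $f$ is a Boltzmann function, but it does not presuppose one.

**Result 1 (dilute carriers, any site concentration).** *For all $g$, $N$, $T>0$, $F>0$ and $L\ge2\alpha$,*

$$\frac1{k_BT_{eff}}=\frac{4\bar\chi}{eF\alpha}+R,\qquad|\bar\chi|\le1,\qquad|R|\le C\,\frac{\ln(L/\alpha)}{L},\tag{5}$$

*with $C$ independent of $L$ and $N$. In addition, $0\le1/T_{eff}\le2/T$. In the limit of large samples, therefore,*

$$k_BT_{eff}\ge\max\left(\tfrac14eF\alpha,\ \tfrac12k_BT\right).\tag{6}$$

*Whenever $eF\alpha>2k_BT$, the bound $|\bar\chi|\le1$ in Eq. (5) cannot be improved.*

Here $R$ is a boundary term. The number $\bar\chi$ is a weighted mean cosine of the angle between the force and the hops by which a carrier first reaches a site and finally leaves it (SI sections 1 and 2). Equation (5) thus gives the high-field constant of Eq. (1) a microscopic meaning:

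$$\gamma=1/(4\bar\chi).$$

The value $\gamma=0.67$ of Ref. [2] corresponds to $\bar\chi=0.37$. A value below $1/4$ would require a cosine larger than one. For $eF\alpha>4k_BT$, the carriers are hotter than the lattice in every part of the DOS. Equations (5) and (6) give the same floor $eF\alpha/4$ for Marcus rates, with $C$ then allowed to depend on $N$.

The floor is approached in a host-guest system (SI section 6). For $2k_BT<eF\alpha<4k_BT$, that example has $T_{eff}<T$ between its guest levels, so a field can also cool part of a distribution. No choice of constants in Eq. (1) describes this, which supports the objection of Ref. [7]. Equation (6) nevertheless remains valid there.

Doped films require the Pauli factors, and the argument extends to them.

**Result 2 (any filling, any site concentration).** *For Eq. (3) with $0<c<1$, and with Miller-Abrahams or Marcus rates,*

$$\left|\langle f(\mathbf r,\varepsilon_1)-f(\mathbf r,\varepsilon_2)\rangle\right|\le\frac{\varepsilon_2-\varepsilon_1}{eF}\left(\frac2\alpha+\frac1L\right).\tag{7}$$

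A Fermi function has slope $1/4k_BT_{eff}$ at its midpoint. A Fermi edge in a large sample therefore has $k_BT_{eff}\ge eF\alpha/8$.

We now ask how thermal the distribution is, and how hot it can become. We can answer this in the dense limit, $N\to\infty$ at fixed $L$. Let $g$ have bounded support containing more than one energy, for instance a Gaussian truncated at any width. Consider the equation of Ref. [10],

$$\int dg(\varepsilon')\left[J(\varepsilon,\varepsilon')-J(\varepsilon',\varepsilon)\right]=0,\qquad J(\varepsilon,\varepsilon')=w(\varepsilon'-\varepsilon)f_*(\varepsilon)\left[1-f_*(\varepsilon')\right],\tag{8}$$

where $w(\Delta)=(\pi\alpha^3)^{-1}\int d^3r\,e^{-2r/\alpha}\varphi(\Delta-eFx)$. It has a solution at every filling. With contacts matched to the bulk, $c=f_*$, the occupancy of the unaveraged network converges to $f_*$ (SI section 4).

Put $\theta=\ln[(1-f_*)/f_*]$, which is linear in $\varepsilon$ precisely for a Fermi function. We fit $\theta(\varepsilon')-\theta(\varepsilon)$ to $(\varepsilon'-\varepsilon)/k_BT_{fit}$ by least squares over all pairs of energies. Each pair is weighted by its hopping traffic, taken as $dg\,dg'$ times the logarithmic mean of $J(\varepsilon,\varepsilon')$ and $J(\varepsilon',\varepsilon)$.

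**Result 3 (dense sites, any such DOS, any filling).** *For all $T>0$ and $F>0$,*

$$T_-\equiv\max\left(T,\frac{eF\alpha}{2k_B}\right)<T_{fit}<T+0.6\,\frac{eF\alpha}{k_B}\equiv T_+ .\tag{9}$$

*The correlation coefficient of the fit is at least $2\sqrt{T_-T_+}/(T_-+T_+)$, which always exceeds $0.92$.*

In this limit any nonzero field heats the carriers, and the high-field constant $\gamma$ lies between $0.5$ and $0.6$. As $T\to0$, the guaranteed correlation rises above $0.995$.

To put these numbers in context, take $\alpha=0.53$ nm and $T=300$ K from Ref. [4]. At $5.7\times10^7$ V/m, Eq. (9) allows an excess temperature between 0 and 210 K, which contains the reported 140 K. This is only indicative, since real films are not in the dense limit. The floor of Eq. (6), which needs no such limit, exceeds 300 K above $2\times10^8$ V/m. That is about 7 V across the 35 nm gap of the experiment. At the reported field, it exceeds the lattice temperature below 87 K.

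Result 1 also bounds a measurable voltage. Couple two probes at the lattice temperature weakly and elastically to the sites of energy $\varepsilon_1$ and $\varepsilon_2$ in the same cross-section. At zero current their chemical potentials are $\varepsilon_n+k_BT\ln f(\varepsilon_n)$. The position-averaged voltage between them is then $eV=(\varepsilon_2-\varepsilon_1)(1-T/T_{eff})$, the Carnot form known from hot-carrier cells [11]. In large samples,

$$1-\frac{4k_BT}{eF\alpha}\ \le\ \frac{eV}{\varepsilon_2-\varepsilon_1}\ \le\ 1.\tag{10}$$

This prediction involves neither a Seebeck coefficient nor the DOS.

In conclusion, the heating observed in Ref. [4] is unavoidable at strong fields in every material described by Eqs. (2) and (3) with random, uncorrelated sites. For dilute carriers it obeys an exact identity with an optimal universal floor, and for dense sites it is close to thermal and bounded from both sides.

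Several questions remain open. At finite site concentration we have proved neither a ceiling nor a nearly thermal shape, and Eq. (6) does not imply heating when $eF\alpha<4k_BT$. We do not know whether the constant $1/8$ is optimal. Coulomb interactions and correlated disorder are not included, and Eq. (3) neglects occupancy correlations at finite filling.

**Data availability:**

No experiments or simulations were performed.

---

# Supporting Information

**Contents:** 1. Occupancy of a single site; 2. Disorder average and boundary term; 3. Finite filling; 4. Dense limit; 5. Temperature window and thermal shape; 6. Optimality of the floor.

## 1. Occupancy of a single site:

We consider dilute carriers, fix a realization with $M$ sites, and add a site 0 with the full rates of Eq. (2). Let $\kappa_i$ be the total rate from site $i$ into the contact, and $s_i$ the current injected from the contact into $i$. On the $M$ other sites define the matrix

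$$(Av)_i=v_i\sum_jW_{ij}-\sum_{j=1}^MW_{ji}v_j,$$

where the first sum includes site 0 and the contact. Since all $\kappa_i>0$, $A$ is invertible and $A^{-1}$ has nonnegative entries. Write $W_{\cdot0}$ and $W_{0\cdot}$ for the vectors of rates into and out of site 0, and put

$$q=A^{-1}s,\qquad P=(A^{\mathsf T})^{-1}\kappa.$$

Here $q_i$ is the occupancy when site 0 acts as a sink. $P_i$ is the probability that a carrier at $i$ reaches the contact before site 0, as in the theory of electrical networks [12]. On contact states we set $q=c$ and $P=1$. From $A^{\mathsf T}1=\kappa+W_{\cdot0}$ we get

$$1-P=(A^{\mathsf T})^{-1}W_{\cdot0}.\tag{S1}$$

The other sites have occupancies $q+p_0A^{-1}W_{0\cdot}$. Inserting these into the balance equation of site 0 and using Eq. (S1) gives

$$p_0=I/K,\qquad I=\sum_jW_{j0}q_j,\qquad K=\sum_jW_{0j}P_j .$$

Now multiply both $W_{0j}$ and $W_{j0}$ by $e^{t_j\delta}$, with bounded $t_j$. Primes denote derivatives at $\delta=0$. Then $A'=\mathrm{diag}(t_iW_{i0})$, $q'=-A^{-1}A'q$ and $P'=-(A^{\mathsf T})^{-1}A'P$. By Eq. (S1),

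$$I'=\sum_jt_jW_{j0}q_j-\sum_i(1-P_i)\,t_iW_{i0}q_i=\sum_jt_jW_{j0}q_jP_j .$$

For $K$ we use detailed balance of each bond, $\pi_iW_{ij}=\pi_jW_{ji}$ with $\pi_i=e^{-\eta_i/k_BT}$. It gives $A=\Pi A^{\mathsf T}\Pi^{-1}$ for $\Pi=\mathrm{diag}(\pi_i)$, and hence $(A^{-1}W_{0\cdot})_i=(\pi_i/\pi_0)(1-P_i)$. Therefore

$$K'=\sum_jt_jW_{0j}P_j-\sum_i\frac{\pi_i}{\pi_0}(1-P_i)\,t_iW_{i0}P_i=\sum_jt_jW_{0j}P_j^2 .$$

Together these yield

$$(\ln p_0)'=\sum_jt_j(a_j-b_j),\qquad a_j=\frac{W_{j0}q_jP_j}{I},\qquad b_j=\frac{W_{0j}P_j^2}{K}.\tag{S2}$$

The weights are nonnegative. Since $P_j\le1$, we have $\sum a_j\le1$ and $\sum b_j\le1$. Related response bounds exist for general Markov networks [13]. What matters here is that the bound does not grow with the number of perturbed bonds.

*Displacing the site.* Moving site 0 along $x$ at fixed $\eta_0$ changes only its tunneling factors. This is the case $t_j=(2/\alpha)\cos\vartheta_{0\to j}$, where $\vartheta_{0\to j}$ is the angle between that hop and the force. As $\varepsilon=\eta_0+eFx$ and $\cos\vartheta_{j\to0}=-\cos\vartheta_{0\to j}$,

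$$(\partial_x+eF\partial_\varepsilon)\ln p_0=-\frac{4\chi_0}{\alpha},\qquad\chi_0=\frac12\sum_j\left(a_j\cos\vartheta_{j\to0}+b_j\cos\vartheta_{0\to j}\right).\tag{S3}$$

Thus $|\chi_0|\le1$ in every realization. Only detailed balance and the tunneling factor were used, so this also holds for Marcus rates.

*Raising its energy.* Increasing $\varepsilon$ at fixed position changes $\ln W_{j0}$ at a rate $t_j\in[-1/k_BT,0]$, and $\ln W_{0j}$ at the rate $t_j+1/k_BT$. A common factor in all $W_{0j}$ multiplies $K$ and leaves $I$ unchanged. Hence, almost everywhere,

$$\partial_\varepsilon\ln p_0=-\frac1{k_BT}+\sum_jt_j(a_j-b_j)\in\left[-\frac2{k_BT},\,0\right].\tag{S4}$$

## 2. Disorder average and boundary term:

The Mecke formula for Poisson processes [14] states that, for nonnegative $\psi$,

$$\mathbb E\sum_i\psi(\mathbf r_i,\varepsilon_i)\,p_i=N\int d^3r\,dg(\varepsilon)\,\psi(\mathbf r,\varepsilon)\,\mathbb E\,p_0(\mathbf r,\varepsilon),$$

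where site 0 is added at $(\mathbf r,\varepsilon)$ to an independent realization. So $f=\mathbb Ep_0$, which also defines $f$ at energies outside the support of $g$.

We first bound $f$ for $\mathbf r_0$ on the face $x=0$ or $x=L$ and $\varepsilon\in[\varepsilon_1,\varepsilon_2]$. Put

$$\Omega=\exp\left(-2|\mathbf r'-\mathbf r_0|/\alpha-|\eta'-\eta_0|/k_BT\right).$$

Let $v$ and $v_c$ be the minima of $\int d^3r'\,dg\,\Omega$ and $\int d^3r'\,dg\,c\,\Omega$ over these choices of site 0, with $\mathbf r'$ running over the adjacent contact half-space. Both are positive and independent of $L$ and $N$. The triangle inequality and $|d\ln\varphi/dy|\le1/k_BT$ give

$$\kappa_i\ge NvW_{i0},\qquad\kappa_0\ge\nu Nv,\qquad s_0\ge\nu Nv_c .$$

Also, $s_i\le\hat s\equiv\nu N\pi\alpha^3\bar c$ for all sites. Summing the components of $Aq=s$ shows that $\sum_i\kappa_iq_i\le M\hat s$. Since $K\ge\kappa_0$,

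$$\frac{s_0}{\sum_jW_{0j}}\le p_0\le\frac{\pi\alpha^3\bar c}{v}\left(1+\frac{M}{Nv}\right).\tag{S5}$$

We have $\mathbb EM=NL^3$ and $\mathbb E\sum_jW_{0j}\le\nu N\pi\alpha^3$. Jensen's inequality then yields

$$\frac{v_c}{\pi\alpha^3}\le f\le\frac{\pi\alpha^3\bar c}{v}\left(1+\frac{L^3}{v}\right).\tag{S6}$$

Inside the cube the same bounds hold, with $v$ and $v_c$ depending on $L$ but not on $N$. This justifies differentiating under the expectation, and Eq. (S3) becomes

$$(\partial_x+eF\partial_\varepsilon)\ln f=-4\chi/\alpha,\qquad\chi=\mathbb E[p_0\chi_0]/\mathbb E[p_0]\in[-1,1].$$

Averaging over the cube and over $[\varepsilon_1,\varepsilon_2]$ gives Eq. (5). There $\bar\chi$ is the average of $\chi$, and

$$R=\frac1{eFL}\;\overline{\ln f|_{x=L}-\ln f|_{x=0}},$$

with the bar averaging over the face and the energy interval. Equation (S6) gives the stated bound on $R$, and Eq. (S4) gives $0\le1/T_{eff}\le2/T$.

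For Marcus rates, normalized so that $\varphi\le1$, the quantities $s_0$ and $\kappa_0$ on a face still have positive lower bounds independent of $L$. Conservation of current gives $\kappa_0p_0\le(M+1)\hat s$. This replaces the upper bound in Eq. (S5), and again $R=O(\ln L/L)$.

## 3. Finite filling:

Let $Q_i(p)$ be the left side of Eq. (3). The map $p\mapsto p+\tau Q(p)$ preserves the unit cube for small $\tau$, so a solution exists by Brouwer's theorem. The linearization of $Q$ is a master equation, absorbed at the contact, with rates

$$\tilde W_{ij}=W_{ij}(1-p_j)+W_{ji}p_j .$$

Since $Q$ is quadratic, $Q(p)-Q(\hat p)$ equals this linearization at the midpoint, applied to $p-\hat p$. Multiplying by $\mathrm{sgn}(p_i-\hat p_i)$ and summing gives

$$\sum_i\tilde\kappa_i\,|p_i-\hat p_i|\le\sum_i|Q_i(p)-Q_i(\hat p)|,\tag{S7}$$

where $\tilde\kappa_i>0$ is the sum of $\tilde W_{ij}$ over contact states. The solution is therefore unique. The linearization is invertible, so the solution depends smoothly on the rates.

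We perturb the bonds of site 0 as in section 1. Let

$$j_k=W_{k0}p_k(1-p_0)-W_{0k}p_0(1-p_k)$$

be the net current from $k$ to 0. The linearized equation has a source $\sum_kt_kj_k$ at site 0 and a source $-t_kj_k$ at each other site $k$.

Let $\tilde P_k$ be the probability that the walk with rates $\tilde W$ reaches the contact before site 0, with $\tilde P_0=0$. Multiply the equation at site $i$ by $1-\tilde P_i$ and sum over $i$. Because $\tilde P$ is harmonic for this walk at all sites except 0, every $p_i'$ with $i\ne0$ drops out, leaving

$$p_0'=\frac{\sum_kt_k\,j_k\tilde P_k}{\sum_k\tilde W_{0k}\tilde P_k}.$$

Term by term, $|j_k|\le W_{k0}p_k+W_{0k}(1-p_k)=\tilde W_{0k}$. So $|p_0'|\le\sup_k|t_k|$, and displacing the site gives

$$|(\partial_x+eF\partial_\varepsilon)f|\le2/\alpha.$$

Averaging as in section 2, and using $0\le f\le1$ on the faces, proves Eq. (7).

## 4. Dense limit:

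*Existence.* Subtracting the left side of Eq. (8) from $f_*$ defines a map of the set $\{0\le f_*\le1,\ \int f_*\,dg=n\}$ into itself, for any filling $0<n<1$. This set is convex and weakly compact in $L^2(g)$. The map is weakly continuous, because $w$ is continuous and the support is bounded. The Schauder-Tychonoff theorem gives a fixed point.

Solving Eq. (8) for $f_*(\varepsilon)$ extends it to a continuous function of all $\varepsilon$ with $0<f_*<1$. For dilute carriers, Eq. (8) describes a Markov chain whose kernel is bounded below, and this has a positive stationary solution.

*Convergence.* Take $c=f_*$ and the trial occupancies $\hat p_i=f_*(\varepsilon_i)$. As $N\to\infty$, the empirical measure of the sites divided by $N$ converges in probability to $d^3r\,dg$. The summands of $Q_i(\hat p)$ form a bounded equicontinuous family indexed by $(\mathbf r_i,\varepsilon_i)$ in a compact set. By Eq. (8), therefore, $\max_i|Q_i(\hat p)|=o(N)$ in probability.

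All $\tilde\kappa_i$ exceed a constant times $N$. Equation (S7), which also holds for dilute carriers with $\tilde W=W$, thus gives $\sum_i|p_i-\hat p_i|=o(N)$. The balance equation of site 0 then implies $p_0\to f_*(\varepsilon)$.

Expectations converge as well, by $p_0\le1$ or by Eq. (S5). For dilute carriers, Eq. (S6) further shows that $\langle\ln f\rangle\to\ln f_*$ and $R\to0$.

## 5. Temperature window and thermal shape:

*The averaged rate.* We measure energies in units of $E=eF\alpha/2$ and put $z=E/k_BT$. Under the weight $e^{-2r/\alpha}$, the variable $2x/\alpha$ has the density

$$\rho(u)=\tfrac14(1+|u|)e^{-|u|}.$$

Let $G(u)=\int_u^\infty\rho$ and $H=1-G$. Then $G(u)=\frac14(2+u)e^{-u}$ for $u\ge0$, and $H(u)+H(-u)=1$. The averaged rate is

$$w(u)=G(u)+\int_0^\infty\rho(u-y)e^{-zy}dy,\qquad w'=-z(w-G).\tag{S8}$$

We need the even function $\ell=\rho/(GH)$, which satisfies

$$5/6\le\ell\le1 .$$

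For $u\ge0$, the upper bound is equivalent to $(1+u/2)^2\le e^u$. The lower bound is equivalent to $(4-u)e^u/(2+u)^2\le5/4$. The derivative of this last function has the sign of $-(u-1)(u-2)$. Its maximum is therefore the larger of its values at $u=0$ and $u=2$, which are $1$ and $e^2/8<1$.

Put $h=-w'/w=z(1-G/w)$. Differentiating gives

$$h'=(z-h)(\ell H-h),\qquad z-h>0.$$

We claim that, for all $u$,

$$m_0H<h<\min(z,1)\,H,\qquad\frac1{m_0}=\frac1z+\frac65 .\tag{S9}$$

The bound $h<zH$ follows from $w<1$. For the other two, Eq. (S8) shows that $h/H\to z/(1+z)$ as $u\to-\infty$. This limit lies strictly between $m_0$ and 1. At any point where $h=mH$ for a constant $m$,

$$(h-mH)'=H\left[(z-h)(\ell-m)-m\ell G\right]=H\left[(z-m)(\ell-m)-m^2G\right].$$

For $m=1$ the first form is negative, so $h$ cannot reach $H$ from below. For $m=m_0$ we have $(z-m_0)(\frac56-m_0)=m_0^2$, so the second form is at least $m_0^2H^2>0$. Hence $h$ cannot reach $m_0H$ from above. This proves Eq. (S9).

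The odd function $\Phi(u)=\ln[w(-u)/w(u)]$ has derivative $h(u)+h(-u)$. By Eq. (S9), this lies strictly between $m_0$ and $\min(z,1)$. Restoring units,

$$B_1\equiv\frac1{k_BT_+}<\frac{\Phi(\Delta)}{\Delta}<\frac1{k_BT_-}\equiv B_2\qquad\text{for all }\Delta\ne0.\tag{S10}$$

This makes precise, for all parameters, the approximate linearity of $\Phi$ observed numerically in Ref. [10].

*The distribution.* Write $\bar J=J(\varepsilon',\varepsilon)$ and $\Delta\psi=\psi(\varepsilon')-\psi(\varepsilon)$. By definition, $\ln(J/\bar J)=\Delta\theta-\Phi(\Delta\varepsilon)$. Introduce the logarithmic mean $\omega=(J-\bar J)/\ln(J/\bar J)>0$, familiar from the gradient-flow theory of Markov chains [15], and the inner product

$$(X,Y)=\iint dg\,dg'\,\omega XY .$$

Multiplying Eq. (8) by a bounded $\psi(\varepsilon)$ and integrating gives $(\Delta\theta-\Phi,\Delta\psi)=0$. The choices $\psi=\varepsilon$ and $\psi=\theta$ yield

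$$(\Delta\theta,\Delta\varepsilon)=(\Phi,\Delta\varepsilon),\qquad\|\Delta\theta\|\le\|\Phi\|.$$

The least-squares slope is thus $1/k_BT_{fit}=(\Phi,\Delta\varepsilon)/\|\Delta\varepsilon\|^2$. This is a weighted mean of $\Phi/\Delta\varepsilon$, so Eq. (S10) proves Eq. (9).

For the correlation we follow the standard proof of Cassels' inequality. Integrating $(\Phi-B_1\Delta\varepsilon)(B_2\Delta\varepsilon-\Phi)\ge0$ gives

$$(B_1+B_2)(\Phi,\Delta\varepsilon)\ge\|\Phi\|^2+B_1B_2\|\Delta\varepsilon\|^2\ge2\sqrt{B_1B_2}\,\|\Phi\|\,\|\Delta\varepsilon\|.$$

Hence

$$\frac{(\Delta\theta,\Delta\varepsilon)}{\|\Delta\theta\|\,\|\Delta\varepsilon\|}\ge\frac{2\sqrt{T_-T_+}}{T_-+T_+}.$$

Since $T_+/T_-\le2.2$, the right side is at least $2\sqrt{2.2}/3.2>0.92$. For dilute carriers the same proof applies with $\theta=-\ln f_*$.

## 6. Optimality of the floor:

Let $z>1$, again with energies in units of $E$. By Eq. (S8) and dominated convergence, as $u\to\infty$,

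$$w(u)\sim\frac{z}{4(z-1)}\,ue^{-u},\qquad w(-u)\to1 .$$

Take dilute carriers and a host with two levels, at $0$ and $D$, whose weights in $g$ have the ratio $g_D/g_0=\lambda=e^{D/2}/\sqrt D$. Equation (8) gives $f_*(D)/f_*(0)=w(D)/w(-D)$. At the guest energy $D/2+y$, with $0\le y\le1$, it gives

$$\frac{f_*(D/2+y)}{f_*(0)}=\frac{w(D/2+y)+\lambda\,w(y-D/2)\,w(D)/w(-D)}{w(-D/2-y)+\lambda\,w(D/2-y)} .$$

For $D\to\infty$, the two terms of the numerator are of order $De^{-D/2}$ and $\sqrt D\,e^{-D/2}$. Those of the denominator are of order $1$ and $\sqrt D$. The guests are therefore filled from the lower level and emptied into the upper one, and

$$f_*(D/2+y)/f_*(D/2)\to e^{-2y}.$$

Between $y=0$ and $y=1$ this corresponds to $k_BT_{eff}\to E/2=eF\alpha/4$. Giving the guest levels a small positive weight in $g$ changes $f_*$ arbitrarily little.

By section 4, for every $L$ the unaveraged network approaches this distribution as $N\to\infty$, with $R\to0$. Thus $\bar\chi$ comes arbitrarily close to 1, which completes the proof of Result 1.
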